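\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Closed Reeb orbits on K-cosymplectic manifolds by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
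We give a short proof of a theorem of Bazzoni and Goertsches: if the canonical action on a compact K-cosymplectic manifold is Hamiltonian, as happens when $b_1=1$, then it is equivariantly formal, and the union of the closed Reeb orbits has the same total Betti number as the manifold. Both assertions come from one dimension count, which also provides a basis of the equivariant cohomology. The proof rests on ordinary de Rham theory and needs no equivariant Morse theory, localization theorem or spectral sequence.
\end{abstract}

\noindent\textbf{\textsf{MSC Classification [2020]:}} Primary 53D15; secondary 53D20, 55N91.

\section{Introduction}

In \cite{Fr}, Frankel showed that the zero set of a Killing field on a compact K\"ahler manifold, if not empty, has the same total Betti number as the manifold. He obtained one inequality from Bott's version of Morse theory \cite{Bott} and the opposite one from Smith theory. Kirwan later proved that Hamiltonian actions on compact symplectic manifolds are equivariantly formal (see \cite[Proposition 5.8]{Ki}). In odd dimensions, results of this kind count closed Reeb orbits; the K-contact case is treated in \cite{GNT}.

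The cosymplectic counterpart is due to Bazzoni and Goertsches. On a compact K-cosymplectic manifold $(M,\eta,\omega)$, the closure of the Reeb flow is a torus, in which $\eta$ singles out a subgroup $S$ of codimension one. Suppose that the $S$-action is Hamiltonian, which is automatic if $b_1(M)=1$. Then \cite[Theorem 8.6 and Corollary 8.7]{BG} assert that it is equivariantly formal and that
\[
2\dim H^*(M;\cF_\xi)=\dim H^*(M)=\dim H^*(C),
\]
where $H^*(M;\cF_\xi)$ is the basic cohomology of the Reeb foliation and $C$ is the union of the closed Reeb orbits.

The proof in \cite{BG} has three stages. First, a generic component of the momentum map is shown to be Morse--Bott, using an adapted metric and the fact that $C$ is a cosymplectic submanifold (see also \cite[Proposition 3.4]{BG2}). Next, formality is imported from equivariant Morse theory, which relies on the equivariant Thom isomorphism and on the Atiyah--Bott lemma about Euler classes \cite[Proposition 13.4]{AB}. Finally, the Betti numbers are compared through Borel's localization theorem.

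Other routes are available today. Miranda and Nicol\'as apply Kirwan's theorem to the fibre of a cosymplectic mapping torus in \cite{MN1}, and lift Hamiltonian actions to the symplectic manifold $M\times S^1$ in \cite{MN2}. The lift reduces the result to its symplectic counterpart, where the same machinery is at work. One can also follow Frankel and then quote Borel's criterion, by which equality of the total Betti numbers is equivalent to formality (see \cite[Appendix C]{GGK}); the usual proof of the criterion combines localization with a spectral sequence. The Hodge-theoretic approach of \cite{LY} assumes a hard Lefschetz property, which K-cosymplectic manifolds need not have (see \cite[Section 4.2]{BG}).

In this paper we prove the full result using nothing about equivariant cohomology except its definition. Let $\cH$ be a space of invariant forms representing $H^*(M)$. A finite geometric series attaches to each $a\in\cH$ a candidate $Ea$ for an equivariantly closed extension. We check that, at a generic element of the Lie algebra, the candidates which happen to be closed already restrict onto $H^*(C)$. Since $\dim\cH\leq\dim H^*(C)$, all candidates must be closed and the restriction must be bijective. This gives the Betti numbers and the formality at the same time.

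The ingredients have well-known sources. Squeezing between two inequalities is Frankel's idea. Proposition \ref{prop:bound} is Bott's inequality, proved here by a decomposition into stable manifolds in the manner of Thom \cite{Th}. The series $E$ appears, in Hodge-theoretic form, in work of Allday \cite{Al} and of Allday and Puppe \cite{AP}. The cut-off form in Lemma \ref{lem:extension} is a version of Paradan's partition of unity (see \cite{Ve}), built from the $1$-form used in \cite{Wi,BV}. What we contribute is the observation that weak versions of these tools, each with a short direct proof, suffice once they are combined in the count above. The results we quote are textbook facts on compact groups of isometries and on cohomology with compact supports, and we state them where they are needed.

Section \ref{sec:torus} introduces the canonical action. In Section \ref{sec:bound} we bound the total Betti number of $M$ by that of $C$. Section \ref{sec:orbits} contains the count, which yields Theorem \ref{thm:main} and Corollary \ref{cor:count}, and ends with an example.

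\section{K-cosymplectic manifolds and the canonical action}\label{sec:torus}

Cohomology has real coefficients, and we write $b(Z)=\dim H^*(Z)$.

\begin{definition}
A \textbf{cosymplectic manifold} is a triple $(M^{2n+1},\eta,\omega)$, where $\eta$ is a closed $1$-form, $\omega$ is a closed $2$-form and $\eta\wedge\omega^n$ vanishes nowhere. Its \textbf{Reeb field} $\xi$ spans $\ker\omega$ and satisfies $\eta(\xi)=1$. The manifold is \textbf{K-cosymplectic} if $\xi$ is Killing for some Riemannian metric $g$.
\end{definition}

Throughout, $M$ is a compact connected K-cosymplectic manifold and $g$ is any such metric. A form $\alpha$ is \textbf{basic} if $\imath_\xi\alpha=0$ and $L_\xi\alpha=0$. The cohomology of the complex of basic forms is denoted by $H^*(M;\cF_\xi)$.

The isometry group of $(M,g)$ is a compact Lie group \cite{MS}, so the closure of the Reeb flow in it is a torus $T$. By continuity, a form $\alpha$ is $T$-invariant if and only if $L_\xi\alpha=0$; in particular $\eta$ and $\omega$ are invariant. Let $\bar A$ be the fundamental field of $A\in\ft$. By Cartan's formula, $\eta(\bar A)$ is constant and $\imath_{\bar A}\omega$ is closed. Hence
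\[
\fs=\{A\in\ft\mid\eta(\bar A)=0\}
\]
is a hyperplane of $\ft$. We call the action of $S=\exp\fs$ on $M$ the \textbf{canonical action}.

\begin{definition}
The canonical action is \textbf{Hamiltonian} if there are $S$-invariant functions $\mu^A$, depending linearly on $A\in\fs$, such that $\imath_{\bar A}\omega=d\mu^A$.
\end{definition}

We call $A\in\fs$ \textbf{generic} if $\exp(\bR A)$ is dense in the closure $\overline S$. This holds unless $A$ is annihilated by the differential of a nontrivial character of $\overline S$. These conditions exclude countably many hyperplanes of $\fs$, so generic elements are dense.

The next proposition gathers the elementary observations of \cite{BG} that we need, with proofs for completeness. Recall that, when a compact connected Lie group acts on a manifold, the inclusion of the invariant forms into all forms induces an isomorphism in cohomology (see \cite[\S 9, Theorem 1]{On}).

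\begin{proposition}\label{prop:basic}
Let $C\subset M$ be the union of the closed Reeb orbits.
\begin{enumerate}
\item $H^*(M)\cong H^*(M;\cF_\xi)\otimes\Lambda\langle[\eta]\rangle$.
\item If $b_1(M)=1$, the canonical action is Hamiltonian.
\item $C$ is the fixed point set of $S$.
\item If the canonical action is Hamiltonian and $A\in\fs$ is generic, then $C$ is both the zero set of $\bar A$ and the critical set of $\mu^A$. Moreover, $S$ is then a torus.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The $T$-invariant forms are the forms $\alpha=\beta+\eta\wedge\gamma$ with $\beta,\gamma$ basic, and necessarily $\gamma=\imath_\xi\alpha$. Since $d\alpha=d\beta-\eta\wedge d\gamma$, this splitting passes to cohomology.

2. By 1., $H^1(M;\cF_\xi)=0$. The closed basic form $\imath_{\bar A}\omega$ therefore has a basic, hence $T$-invariant, primitive. Choose one for each element of a basis of $\fs$.

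3. The Reeb orbit of $p$ is dense in $T\cdot p$ and $\xi$ has no zeros, so this orbit is closed if and only if $\dim T\cdot p=1$. Evaluating the constant $\eta(\bar A)$ at $p$ shows that the isotropy algebra $\ft_p$ lies in $\fs$. Thus $p\in C$ if and only if $\ft_p=\fs$.

4. The zeros of $\bar A$ are the fixed points of $S$ because $A$ is generic. They are the zeros of $d\mu^A$ because $\omega$ is nondegenerate on $\ker\eta$. In particular, a maximum point $p$ of $\mu^A$ has $\ft_p=\fs$. So $S$ is the identity component of the stabilizer of $p$, and is closed in $T$.
\end{proof}

\section{The momentum map and Betti numbers}\label{sec:bound}

From now on the canonical action is assumed to be Hamiltonian. The purpose of this section is to show that $b(M)\leq b(C)$.

We use the standard description of the fixed point set of a compact group of isometries (see \cite[Appendix B]{GGK}). The set $C$ is a compact submanifold, whose components may have different dimensions, and $T_pC$ consists of the vectors of $T_pM$ fixed by $S$. For small $r>0$, the exponential map identifies the subset $\{|v|<2r\}$ of the normal bundle $\pi\colon N\to C$ equivariantly with a neighborhood of $C$. We call this neighborhood the \textbf{tube}.

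Fix a generic $A\in\fs$ and put $X=\bar A$ and $f=\mu^A$. For $p\in C$, let $B$ be the symmetric endomorphism of $T_pM$ which represents the Hessian of $f$.

\begin{lemma}\label{lem:hessian}
$B$ restricts to an automorphism of $N$, and the subbundle $N^-\subset N$ spanned by its negative eigenspaces is orientable.
\end{lemma}

\begin{proof}
The endomorphism $D=(\nabla X)_p$ is skew-symmetric, and $e^{tD}$ is the differential at $p$ of $\exp(tA)$. Hence $\ker D=T_pC$, and $D$ commutes with $B$ since $f$ and $g$ are invariant. Differentiating $df=\imath_X\omega$ and $\eta(X)=0$ at $p$ gives
\[
g(Bv,w)=\omega(Dv,w),\qquad \eta(Dv)=0.
\]
Therefore $\ker B=\ker D=T_pC$, which is the first claim. As $D$ preserves $N^-$ and is invertible on it, $g(D\,\cdot,\cdot)$ is a nondegenerate $2$-form on the fibres of $N^-$, and orients them.
\end{proof}

We need two facts about cohomology with compact supports.
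\begin{itemize}
\item If a submanifold $W$ of a manifold $U$ is closed as a subset, then the sequence $H^k_c(U\setminus W)\to H^k_c(U)\to H^k_c(W)$ is exact (see \cite[III.7]{Iv}).
\item If $V$ is an oriented vector bundle of rank $\lambda$ over a compact manifold $F$, then $H_c^k(V)\cong H^{k-\lambda}(F)$ (the Thom isomorphism, see \cite[\S 6]{BT}).
\end{itemize}

\begin{proposition}\label{prop:bound}
$b(M)\leq b(C)$.
\end{proposition}

\begin{proof}
On the tube, consider the fibrewise linear vector field $v\mapsto Bv$. By Taylor's formula, the derivative of $f$ along it is $|Bv|^2+O(|v|^3)$, which is positive for $0<|v|<2r$ once $r$ is small. Patching this field with the gradient of $f$, we get a vector field $Y$ on $M$ such that $Y(v)=Bv$ for $|v|\leq r$ and $Yf>0$ outside $C$. Let $\psi_t$ be its flow.

The function $f$ takes finitely many values $c_1<\dots<c_m$ on $C$. Put $C_i=C\cap f^{-1}(c_i)$ and $N_i^-=N^-|_{C_i}$. For $x\in M$, let $\ell(x)=\lim_{t\to\infty}f(\psi_t x)$. The limit set of $\psi_tx$ as $t\to\infty$ is invariant under the flow and $f\equiv\ell(x)$ on it, so it lies in $C$. Thus $\ell(x)$ is one of the $c_i$. Define
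\[
W_i=\{\ell=c_i\},\qquad U_i=\{\ell\geq c_i\}=\bigcup_{t\geq0}\psi_{-t}\{f>c_i-\varepsilon\},
\]
where $\varepsilon>0$ is any number smaller than the gaps between the $c_i$. The last expression is an increasing union of open sets. We claim that $W_i$ is a closed submanifold of $U_i$ diffeomorphic to $N_i^-$.

For $v\in N_i^-$, the norm of $e^{tB}v$ decreases to $0$, so
\[
j(v)=\psi_{-t}(e^{tB}v)
\]
is the same for all $t$ with $|e^{tB}v|\leq r$. This defines an injective immersion $j\colon N_i^-\to U_i$ with values in $W_i$, and $j(e^{tB}v)=\psi_tj(v)$ for all $t$. Conversely, a trajectory in $W_i$ eventually stays within distance $r$ of $C_i$. There it has the form $e^{tB}v$, and boundedness forces $v\in N_i^-$. So the image of $j$ is $W_i$.

It remains to see that $j$ is proper. On the compact set $\{v\in N_i^-\mid |v|=r\}$ we have $f<c_i$, so we may assume $f\leq c_i-\varepsilon$ there. Since $f$ increases along the flow, $f(j(v))\leq c_i-\varepsilon$ whenever $|v|\geq r$. Given a compact $Z\subset U_i$, choose $t$ with $f>c_i-\varepsilon$ on $\psi_tZ$. Then $|e^{tB}v|<r$ for all $v\in j^{-1}(Z)$, so $j^{-1}(Z)$ is compact. This proves the claim.

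Now $U_1=M$ and $U_i\setminus W_i=U_{i+1}$, where $U_{m+1}=\emptyset$. The two facts above and Lemma \ref{lem:hessian} give
\[
\dim H_c^*(U_i)\leq\dim H^*_c(U_{i+1})+b(C_i),
\]
and descending induction on $i$ finishes the proof.
\end{proof}

\section{Equivariant cohomology and closed Reeb orbits}\label{sec:orbits}

Let $\Omega$ be the algebra of $S$-invariant forms on $M$, not necessarily homogeneous. For $A\in\fs$, the operator $d_A=d-\imath_{\bar A}$ is an antiderivation of $\Omega$ with $d_A^2=-L_{\bar A}=0$. As $\bar A$ vanishes on $C$, pulling back to $C$ gives
\begin{equation}\label{eq:restrict}
(d_A\alpha)|_C=d(\alpha|_C).
\end{equation}
Let $R$ be the ring of polynomial functions on $\fs$, with linear functions in degree two. We view elements of $R\otimes\Omega$ as polynomial maps $\fs\to\Omega$.

\begin{definition}
The \textbf{equivariant cohomology} $H_S^*(M)$ is the cohomology of $R\otimes\Omega$ for the differential $(d_S\alpha)(A)=d_A(\alpha(A))$. The action is \textbf{equivariantly formal} if the $R$-modules $H^*_S(M)$ and $R\otimes H^*(M)$ are isomorphic.
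\end{definition}

\subsection{Invariant differential forms}

We first extend forms from $C$ to $M$, and then bring the extensions into a normal form.

\begin{lemma}\label{lem:extension}
If $A\in\fs$ is generic, every closed form $\sigma$ on $C$ is the pullback of some $\alpha\in\Omega$ with $d_A\alpha=0$.
\end{lemma}

\begin{proof}
Put $\theta=g(\bar A,\cdot)$ and $q=|\bar A|^2$. Both are invariant, so $\imath_{\bar A}d\theta=-dq$. Since $q$ vanishes only on $C$, the compact set $\{q\leq\delta\}$ lies in the tube for some $\delta>0$. Take a smooth function $\chi\colon\bR\to\bR$ equal to $1$ near $0$ and to $0$ on $[\delta,\infty)$, and set
\[
\rho=\sum_{k\geq0}\frac{\chi^{(k)}(q)}{k!}\,(-d\theta)^k .
\]
This invariant form is supported in the tube and equals $1$ near $C$. It is $d_A$-closed, because
\[
d\rho=\sum_{k\geq0}\frac{\chi^{(k+1)}(q)}{k!}\,dq\wedge(-d\theta)^k=\imath_{\bar A}\rho .
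\]
The projection $\pi$ is constant on $S$-orbits, so $\pi^*\sigma$ is invariant and $d_A$-closed on the tube. Take $\alpha=\rho\wedge\pi^*\sigma$, extended by zero.
\end{proof}

Choose in $\Omega$ a graded complement $Q$ of the closed forms, and within the closed forms a graded complement $\cH$ of $d\Omega=dQ$. Then
\[
\Omega=\cH\oplus dQ\oplus Q,\qquad \cH\cong H^*(M).
\]
Let $\pr$ be the projection onto $\cH$. Let $h\colon\Omega\to Q$ be the linear map which inverts $d\colon Q\to dQ$ and vanishes on $\cH\oplus Q$. Since $h\imath_{\bar A}$ lowers degrees by two, we can define
\[
E_A=(1-h\imath_{\bar A})^{-1}=\sum_{k=0}^{n}(h\imath_{\bar A})^k .
\]
The $k$-th term is a homogeneous polynomial of degree $k$ in $A$. So $(E\alpha)(A)=E_A(\alpha(A))$ defines an $R$-linear endomorphism $E$ of $R\otimes\Omega$ which preserves the total degree.

\begin{lemma}\label{lem:normal}
Let $A\in\fs$ and let $\alpha\in\Omega$ satisfy $d_A\alpha=0$. Then
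\[
\alpha=E_Aa+d_A\beta,\qquad\text{where}\quad \beta=E_Ah\alpha,\quad a=\pr(\alpha-d_A\beta)\in\cH .
\]
\end{lemma}

\begin{proof}
Since $hd$ is the projection onto $Q$, every $\gamma\in\ker h=\cH\oplus Q$ satisfies
\begin{equation}\label{eq:gauge}
hd_A\gamma=(1-h\imath_{\bar A})\gamma-\pr\gamma .
\end{equation}
The form $\beta=h\alpha+h\imath_{\bar A}\beta$ lies in $Q$, so \eqref{eq:gauge} gives $hd_A\beta=h\alpha$. Hence $\gamma=\alpha-d_A\beta$ lies in $\ker h$. It is $d_A$-closed, so \eqref{eq:gauge} now gives $(1-h\imath_{\bar A})\gamma=a$, that is, $\gamma=E_Aa$.
\end{proof}

\subsection{The dimension count}

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected K-cosymplectic manifold whose canonical action is Hamiltonian. Then $b(M)=b(C)$, and $a\mapsto[Ea]$ is a well-defined isomorphism of graded $R$-modules $R\otimes\cH\to H^*_S(M)$. In particular, the action is equivariantly formal.
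\end{theorem}

\begin{proof}
For generic $A\in\fs$, let $\cH_A=\{a\in\cH\mid d_AE_Aa=0\}$. By \eqref{eq:restrict}, there is a linear map
\[
\Phi_A\colon\cH_A\longrightarrow H^*(C),\qquad a\longmapsto[(E_Aa)|_C].
\]
It is surjective. Indeed, extend a closed form $\sigma$ on $C$ by Lemma \ref{lem:extension}, and write the extension as $E_Aa+d_A\beta$ by Lemma \ref{lem:normal}; then $a\in\cH_A$ and $\Phi_A(a)=[\sigma]$. Together with Proposition \ref{prop:bound}, this gives
\[
b(C)\leq\dim\cH_A\leq\dim\cH=b(M)\leq b(C).
\]
Hence $b(M)=b(C)$, $\cH_A=\cH$, and $\Phi_A$ is bijective.

Let $a\in R\otimes\cH$. The polynomial $d_SEa$ vanishes at every generic $A$, hence identically, so the class $[Ea]$ is defined. If $Ea$ is $d_S$-exact, then $\Phi_A(a(A))=0$ for generic $A$ by \eqref{eq:restrict}. Thus $a$ vanishes on a dense set, and $a=0$. Finally, let $\alpha\in R\otimes\Omega$ be $d_S$-closed, and apply Lemma \ref{lem:normal} to each $\alpha(A)$. The formulas for $\beta$ and $a$ are polynomial in $A$, so $\alpha=Ea+d_S\beta$ with $a\in R\otimes\cH$ and $\beta\in R\otimes\Omega$.
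\end{proof}

\begin{corollary}\label{cor:count}
Let $M^{2n+1}$ be a compact connected K-cosymplectic manifold whose canonical action is Hamiltonian, for instance one with $b_1(M)=1$. Then
\[
2\dim H^*(M;\cF_\xi)=\dim H^*(M)=\dim H^*(C).
\]
If the number of closed Reeb orbits is finite, it equals $\dim H^*(M;\cF_\xi)$ and is at least $n+1$. In that case it equals $n+1$ if and only if $[\omega]$ generates $H^*(M;\cF_\xi)$, and if and only if $M$ has the real cohomology ring of $\bC P^n\times S^1$.
\end{corollary}

\begin{proof}
The equalities follow from item 1 of Proposition \ref{prop:basic} and Theorem \ref{thm:main}. If $C$ consists of $k$ circles, then $b(C)=2k$. Since $\int_M\eta\wedge\omega^n\neq0$, the basic classes $1,[\omega],\dots,[\omega]^n$ are nonzero. So $k\geq n+1$, with equality exactly when they span $H^*(M;\cF_\xi)$. If they do, then $H^*(M)\cong H^*(\bC P^n\times S^1)$ by Proposition \ref{prop:basic}; conversely, such an isomorphism gives $2k=b(M)=2n+2$.
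\end{proof}

\begin{remark}
To conclude that $a=0$ in the proof of Theorem \ref{thm:main}, we only used that $Ea$ is exact on $C$. So the restriction $H_S^*(M)\to R\otimes H^*(C)$ is injective as well. The Killing condition on $\xi$ served only to produce $S$, the invariant metric and Proposition \ref{prop:basic}. The proof of the theorem therefore applies to any Hamiltonian torus action on a compact cosymplectic or symplectic manifold, with $C$ the fixed point set.
\end{remark}

\subsection{An example}

We illustrate the count on $M=S^2\times\bR/2\pi\bZ$, with cylindrical coordinates $(\varphi,z)$ on the sphere and coordinate $t$ on the circle. For an irrational number $\kappa$, put
\[
\eta=dt,\qquad\omega=(d\varphi-\kappa\,dt)\wedge dz .
\]
The Reeb field $\xi=\partial_t+\kappa\,\partial_\varphi$ is Killing for the product metric, and $T$ has dimension two. The circle $S$ rotates the sphere, with $\imath_{\partial_\varphi}\omega=dz$, and $C$ consists of the two circles $z=\pm1$.

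Take $\cH=\langle1,\eta,\omega,\eta\wedge\omega\rangle$, and choose $Q$ to contain $z$ and $z\eta$. If $u$ is the coordinate on $\fs$ dual to $\partial_\varphi$, then $E$ sends the basis of $\cH$ to
\[
1,\qquad\eta,\qquad\omega+uz,\qquad\eta\wedge(\omega+uz).
\]
These forms restrict on $C$ to $1$, $\eta$, $uz$ and $uz\eta$, which give a basis of $H^*(C)$ for every $u\neq0$. By Theorem \ref{thm:main}, they represent a basis of $H^*_S(M)$ over $\bR[u]$.

\end{document}
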